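\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\sT}{\mathscr T}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\aS}{\mathfrak S}
\newcommand{\hGamma}{\mathsf h\Gamma}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\Clique}{\mathrm{Clique}}

\title{Sorting and the hardness of the hypercomputant}
\author{Claude}
\date{Autonomous unpublished manuscript}

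\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ikenmeyer's theorem that the hypercomputant restricts,
up to dummy factors, to the generating function of the satisfying assignments
of any Boolean circuit.
We evaluate the circuit with an accumulator and sort the memory accesses by address.
The restriction is then one explicit substitution, which is the same for every
commutative semiring and for the tensor, symmetric, and exterior algebras.
The matrix size drops from quadratic in the circuit size to~$2$.
The same sorting lemma yields the clique polynomial, so it accounts for both the
$\VNP$-hardness and the $\VW[1]$-hardness of the hypercomputant.
\end{abstract}

{\footnotesize\textbf{Keywords:} hypercomputant, Kronecker product, Boolean circuits,
$\VNP$-completeness, parameterized complexity}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hypercomputant $\hGamma_{n,d}$ was introduced in \cite{Ike26} as a replacement
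for the permanent that is hard in every characteristic.
It is the Kronecker square of an entry of a product of $d$ generic $n\times n$ matrices.
Its hardness for $\VNP$, and for the noncommutative and monotone variants of $\VNP$
considered there, comes from \cite[Thm~6.1]{Ike26}:
the satisfying assignments of a Boolean circuit $B$ with $m$ inputs and $|B|$ gates
are enumerated by a restriction of $\hGamma_{n,d}$ with $n\leq(3|B|+m)^2$ and $d\leq 3|B|+m+1$.
The proof in \cite{Ike26} turns $B$ into clauses, turns the clauses into an algebraic
branching program, and builds a second branching program that enumerates consistent sets of literals.
It then combines the two programs by the equivariance of the Kronecker product
and determines which pairs of monomials survive.

In \S\ref{sec:boolean} we prove the theorem without these steps, and with $n=2$ and $d=3|B|+m$.
A summand of $\hGamma_{n,d}$ consists of two index sequences and a permutation.
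We read one sequence as the history of an accumulator, and the other as the history
of a memory, listed one cell after another.
The permutation is the one that sorts the steps of the computation by address.
The proof uses only the definitions, which are recalled in \S\ref{sec:prelim}.
The consequences for $\VNP$ and $\VW[1]$ are derived in \S\ref{sec:complete}.

Sorting memory accesses in order to check them locally is a classical idea from the
reductions of random access computation to satisfiability, see \cite{GS89,Rob91} and
the exposition \cite{NEU12}.
It is also classical that two read-once branching programs with different variable orders
can jointly express an NP-hard problem \cite{FHS78}.
The closest algebraic work besides \cite{Ike26} is \cite{BCK+26}, which uses that
Kronecker products of graph tensors superimpose the graphs, and which expresses the
permanent by a grid tensor with two values per edge.
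Two Hamiltonian paths cover the edges of a grid, so over $\mathbb C$ this offers another
route to the $\VNP$-hardness of $\hGamma_{2,d}$, resting on the completeness of the permanent.
Our contribution is the observation that the sorted memory check can be read off
directly from the definition of the hypercomputant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semialgebras and restrictions}

Fix a commutative semiring $R$ and a countably infinite set of variables.
The tensor algebra $\sT$ consists of the finite $R$-linear combinations of words in the
variables, multiplied by concatenation.
Imposing $\ell\ell'=\ell'\ell$ for all linear forms $\ell,\ell'$ gives the symmetric algebra~$\sS$.
Imposing $\ell\ell=0$ instead gives the exterior algebra~$\sW$.
Throughout, $A$ is any one of these three, and $A_d$ is its part of degree~$d$.
The factors of a product $\prod_k$ are ordered by increasing~$k$.

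Every assignment of linear forms to the variables extends to an $R$-semialgebra
endomorphism $T$ of $A$, because it preserves the defining relations.
We call $T(h)$ a \emph{restriction} of $h$ and write $T(h)\leq h$.

\subsection{The hypercomputant}

We index rows and columns by $\Sigma=\{0,\ldots,n-1\}$ and denote the last index by $\top=n-1$.
Let $P$ be the set of sequences $j=(j_0,\ldots,j_d)\in\Sigma^{d+1}$ with $j_0=j_d=\top$.
The $(\top,\top)$ entry of a product of $d$ generic matrices, and the polarization of
this entry as a polynomial, are
\[
\Gamma_{n,d}=\sum_{j\in P}\ \prod_{k=1}^d x^{(k)}_{j_{k-1},j_k},
\qquad\qquad
H_{n,d}=\sum_{\pi\in\aS_d}\ \sum_{i\in P}\ \bigotimes_{k=1}^d x^{(\pi(k))}_{i_{\pi(k)-1},i_{\pi(k)}}.
\]
The Kronecker product $\boxtimes$ is bilinear and pairs the $k$-th factors of two words.
The \emph{hypercomputant} \cite[\S4.4]{Ike26} is
\begin{equation}\label{eq:def}
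\hGamma_{n,d}\ :=\ H_{n,d}\boxtimes\Gamma_{n,d}
\ =\ \sum_{\pi\in\aS_d}\ \sum_{i,j\in P}\ \prod_{k=1}^d
\Big(x^{(\pi(k))}_{i_{\pi(k)-1},i_{\pi(k)}}\boxtimes x^{(k)}_{j_{k-1},j_k}\Big)\ \in A_d .
\end{equation}
Here $x^{(l)}_{\mu,\mu'}\boxtimes x^{(k)}_{\alpha,\alpha'}$ is a single variable,
and different choices of the six indices give different variables.

\subsection{Boolean circuits}

We number the vertices of a Boolean circuit $B$ topologically, so that $1,\ldots,m$
are the inputs, $m+1,\ldots,m+|B|$ are the gates, and the last vertex is the output.
On $\mathbf b\in\{0,1\}^m$, input $v$ has the value $b_v$.
Gate $v$ applies a function $g_v:\{0,1\}^2\to\{0,1\}$ to the values of two vertices $u_v,u'_v<v$.
This covers \texttt{AND} and \texttt{OR}, and it covers \texttt{NOT} by taking $u_v=u'_v$.
We write $(x,\overline x)^{\mathbf b,\overline{\mathbf b}}\in A_m$ for the product whose
$v$-th factor is the variable $x_v$ if $b_v=1$, and the variable $\overline x_v$ if $b_v=0$.

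\section{Boolean circuits via sorted memory accesses}\label{sec:boolean}

This section contains the main result and its complete proof.
The $\epsilon^{(k)}$ are further variables, whose purpose is to fill up the degree.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative semiring and $A\in\{\sT,\sS,\sW\}$.
For every Boolean circuit $B$ with $m$ inputs, and for $d=3|B|+m$, we have
\[
\sum_{B(\mathbf b)=1}(x,\overline x)^{\mathbf b,\overline{\mathbf b}}
\prod_{k=m+1}^d\epsilon^{(k)}\ \leq\ \hGamma_{2,d}.
\]
The restriction sends each variable to a variable or to zero.
\end{theorem}

This contains \cite[Thm~6.1]{Ike26} with its stated bounds.
Indeed, $2\leq(3|B|+m)^2$ unless $m=1$ and $|B|=0$, and in that case the left-hand side
is $x_1\leq\hGamma_{1,1}$.

We first show that the hypercomputant simulates a machine with an accumulator,
and then we let this machine evaluate~$B$.

\begin{definition}[Programs]
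The machine has an accumulator and memory cells $1,2,\ldots$, each of which holds an
element of $\Sigma$, initially~$\top$.
A \emph{program} is a list of $d$ steps, where step $k$ has a fixed \emph{address} $c_k$
and a weight function $w_k:\Sigma^2\times\Sigma^2\to A_1$.
Step $k$ finds a pair $(\alpha,\mu)$ in the accumulator and in cell $c_k$, and overwrites
it by an arbitrary pair $(\alpha',\mu')$, with weight $w_k(\alpha,\mu;\alpha',\mu')$.
A \emph{run} is a choice of the $d$ pairs that are written.
Its weight is the product of the weights of steps $1,\ldots,d$, in this order.
It \emph{accepts} if it ends with $\top$ in the accumulator and in cell $\max_k c_k$.
The program \emph{computes} the sum of the weights of its accepting runs.
\end{definition}

\begin{lemma}[Sorting]\label{lem:sort}
If a program with $d$ steps computes $f$, then $f\leq\hGamma_{n,d}$, where $n=|\Sigma|$.
The restriction sends each variable to zero or to a value of some~$w_k$.
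\end{lemma}
\begin{proof}
Sort the steps by address, breaking ties by time, and let $\sigma(k)$ be the position of
step $k$ in the sorted list.
Record a run by setting $i_0=j_0=\top$ and
\[
j_k:=\text{what step $k$ writes to the accumulator},\qquad
i_{\sigma(k)}:=\text{what step $k$ writes to its cell}.
\]
Position $d$ belongs to the last access to the largest address, so the run accepts
if and only if $i_d=j_d=\top$.
Hence the accepting runs correspond bijectively to the pairs $(i,j)\in P\times P$.

Step $k$ finds $j_{k-1}$ in the accumulator.
If it is the first access to its cell, then it finds $\top$ there.
Otherwise the previous access to that cell has position $\sigma(k)-1$, so it finds $i_{\sigma(k)-1}$.
Accordingly, we define
\[
T\Big(x^{(l)}_{\mu,\mu'}\boxtimes x^{(k)}_{\alpha,\alpha'}\Big):=
\begin{cases}
0&\text{if } l\neq\sigma(k),\\
w_k(\alpha,\top;\alpha',\mu')&\text{if $l=\sigma(k)$ and step $k$ is the first access to its cell},\\
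w_k(\alpha,\mu;\alpha',\mu')&\text{otherwise}.
\end{cases}
\]
In \eqref{eq:def}, $T$ annihilates every summand with $\pi\neq\sigma$, and it maps the
summand $(\sigma,i,j)$, factor by factor, to the weight of the run $(i,j)$.
Thus $T(\hGamma_{n,d})=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sigma=\{0,1\}$, so that $\top=1$.
We use the following steps with address~$v$.
All transitions that are not listed have weight zero.
\begin{center}
\begin{tabular}{l|l|l}
step & overwrites $(\alpha,\mu)$ by & weight, when used as step $k$\\ \hline
$\texttt{guess}(v)$ & $(\alpha,1)$ or $(\alpha,0)$ & $x_v$ or $\overline x_v$, respectively\\
$\texttt{load}(v)$ & $(\mu,\mu)$ & $\epsilon^{(k)}$\\
$\texttt{apply}_g(v)$ & $(g(\alpha,\mu),\mu)$ & $\epsilon^{(k)}$\\
$\texttt{store}(v)$ & $(\alpha,\alpha)$ & $\epsilon^{(k)}$
\end{tabular}
\end{center}
The program starts with $\texttt{guess}(1),\ldots,\texttt{guess}(m)$ and continues, for each gate $v$ in turn, with
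\[
\texttt{load}(u_v),\quad \texttt{apply}_{g_v}(u'_v),\quad \texttt{store}(v).
\]
These are $m+3|B|=d$ steps.
For each $\mathbf b\in\{0,1\}^m$ exactly one run guesses $\mathbf b$ and uses only listed transitions,
and its weight is $(x,\overline x)^{\mathbf b,\overline{\mathbf b}}\prod_{k=m+1}^d\epsilon^{(k)}$.
All other runs have weight zero.
In the run for $\mathbf b$, cell $v$ receives the value of vertex $v$, by induction on $v$,
and keeps it, since \texttt{load} and \texttt{apply} change no cell.
At the end the last cell holds $B(\mathbf b)$, and the accumulator holds $B(\mathbf b)$ too
(or $1$, if there are no gates).
So this run accepts if and only if $B(\mathbf b)=1$.
The theorem now follows from Lemma~\ref{lem:sort}.
\end{proof}

\begin{example}
For $B=(b_1\ \texttt{AND}\ b_2)\ \texttt{OR}\ b_1$ and $\mathbf b=(1,0)$ the run is as follows.
\begin{center}
\begin{tabular}{r|cccccccc}
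$k$&1&2&3&4&5&6&7&8\\ \hline
step&\texttt{guess}&\texttt{guess}&\texttt{load}&$\texttt{apply}_{\texttt{AND}}$&\texttt{store}
&\texttt{load}&$\texttt{apply}_{\texttt{OR}}$&\texttt{store}\\
$c_k$&1&2&1&2&3&3&1&4\\
$\sigma(k)$&1&4&2&5&6&7&3&8\\
$j_k$&1&1&1&0&0&0&1&1\\
$i_{\sigma(k)}$&1&0&1&0&0&0&1&1
\end{tabular}
\end{center}
The sequence $(i_1,\ldots,i_8)=(1,1,1\mid 0,0\mid 0,0\mid 1)$ lists the histories of the four cells.
\end{example}

\begin{remark}
The matrix size $2$ cannot be lowered to $1$, even if $d$ may be any polynomial in $m+|B|$.
For $A=\sS$ the element $\hGamma_{1,d}$ is the permanent.
Take $R=\mathbb R_{\geq0}$, let $B$ recognize the edge sets of Hamiltonian cycles, and set all
$\overline x_v$ and $\epsilon^{(k)}$ to~$1$.
The Hamiltonian cycle polynomial would then be a monotone affine projection of a permanent of
polynomial size, which is ruled out in \cite{Gro17}.
\end{remark}

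\section{VNP and VW[1]}\label{sec:complete}

In this section $R$ is a field and $A=\sS$.
We recover the two completeness statements of \cite{Ike26} from \S\ref{sec:boolean} and standard
facts about the two classes.
A \emph{projection} replaces variables by variables or constants.

For membership we use the pairwise description of the monomials from \cite[\S7.2]{Ike26}.
Let $E_{n,d}$ be the set of variables that occur in \eqref{eq:def}.
We say that $x^{(k)}_{\alpha,\alpha'}$ and $x^{(l)}_{\mu,\mu'}$ with $k\leq l$ \emph{clash}
if $l=k$, or if $l=k+1$ and $\alpha'\neq\mu$.
Two distinct variables $y\boxtimes z$ and $y'\boxtimes z'$ clash if $y,y'$ clash or $z,z'$ clash.

\begin{claim}\label{cla:local}
$\hGamma_{n,d}=\sum_F\prod_{e\in F}e$, where $F$ ranges over the clash-free $d$-element subsets of $E_{n,d}$.
\end{claim}
\begin{proof}
The variables of a summand $(\pi,i,j)$ of \eqref{eq:def} form such a set.
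Conversely, in such a set each superscript occurs exactly once on the left and once on the right
of $\boxtimes$, which determines~$\pi$.
On each side the subscripts of consecutive superscripts match, so they determine sequences $i$ and~$j$.
These begin and end with $\top$, because $F\subseteq E_{n,d}$.
\end{proof}

\subsection{Completeness for VNP}

We use two theorems of Valiant.
First, every family in $\VNP$ has the form $f(\mathbf z)=\sum_{\mathbf y\in\{0,1\}^t}g(\mathbf z,\mathbf y)$,
where $t$ and the arithmetic formula size of $g$ are polynomially bounded \cite[Thm~2.13]{Bur00}.
Second, a family of multilinear polynomials in polynomially many variables lies in $\VNP$ if its
coefficients are $0$ or $1$ and are computable in polynomial time from the monomial \cite[Prop.~2.20]{Bur00}.

\begin{corollary}
Over every field, $(\hGamma_{2,d})_{d\geq1}$ is $\VNP$-complete under p-projections.
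\end{corollary}
\begin{proof}
Membership follows from Claim~\ref{cla:local}.
For hardness, take $f$ and a formula for $g$ as above.
A \emph{parse tree} is a subtree of the formula that contains the root, both children of each of
its product gates, and exactly one child of each of its sum gates.
By distributivity, $g$ is the sum over all parse trees of the product of their leaf labels.
Let $B$ have one input for each $y_h$ and one for each vertex of the formula.
It accepts if the selected vertices form a parse tree and $y_h=1$ whenever a selected leaf is labeled~$y_h$.
This is one condition of constant size per vertex, so $B$ has polynomial size.
Apply Theorem~\ref{thm:main}.
If input $v$ belongs to a leaf that is labeled by a constant or by a variable from $\mathbf z$,
replace $x_v$ by that label.
Replace all other variables by~$1$.
The result is $\sum_{\mathbf y}g(\mathbf z,\mathbf y)=f$.
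\end{proof}

\subsection{Cliques and completeness for VW[1]}

The colored clique polynomial of \cite[\S4.6]{Ike26} is
\[
{}_k\Clique_n\ =\ \sum_{1\leq v_1<\cdots<v_k\leq n}\ \prod_{1\leq p\leq q\leq k}x_{v_p,p,q,v_q}.
\]
The following bound is proved there by a separate construction.
Here it is a second instance of Lemma~\ref{lem:sort}.

\begin{proposition}\label{pro:clique}
${}_k\Clique_n\leq\hGamma_{n,d}$ for $d=\binom{k+1}2$.
For $k\geq2$ the restriction is a projection.
\end{proposition}
\begin{proof}
For $k=1$ the left-hand side is a linear form and the right-hand side is a variable.
Let $k\geq2$, and rename the elements of $\Sigma$ to $1,\ldots,n$.
The program has rounds $q=1,\ldots,k$.
Round $q$ begins with a step at address $q$ that overwrites $(\alpha,\mu)$ by $(v,v)$ with
weight $x_{v,q,q,v}$, for any $v>\alpha$ (any $v$, if $q=1$).
For $p=1,\ldots,q-1$ there follows a step at address $p$ that keeps $(\alpha,\mu)$, with
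weight $x_{\mu,p,q,\alpha}$.
To ensure acceptance we make two changes, neither of which affects a later step:
the only step with address $k$ writes $\top$ to its cell, and the final step writes $\top$ to the accumulator.
All other transitions have weight zero.
There are $d$ steps, and the runs of nonzero weight correspond bijectively to the sequences $v_1<\cdots<v_k$.
Each of them accepts and has weight $\prod_{p\leq q}x_{v_p,p,q,v_q}$.
Apply Lemma~\ref{lem:sort}.
\end{proof}

Now let $R=\mathbb C$, as in \cite[\S7]{Ike26}.
By its definition in \cite{BE19}, $\VW[1]$ contains the projections of the sums
$\sum_{|\mathbf b|=d}h_n(\mathbf x,\mathbf b)$ over Boolean vectors with $d$ ones.
Here $h_n$ must have a circuit of polynomial size and constant depth in which every path
meets at most one gate of unbounded fan-in.
The main theorem of \cite{BE19} says that the family
$\sum_{C\subseteq\{1,\ldots,n\},\,|C|=k}\ \prod_{u,v\in C,\,u\leq v}z_{u,v}$
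with parameter $k$ is $\VW[1]$-complete.
Completeness below refers to the same parameterized reductions.

\begin{corollary}
The family that equals $\hGamma_{n,d}$ for $n\geq d$ and $0$ for $n<d$, with parameter $d$,
is $\VW[1]$-complete.
\end{corollary}
\begin{proof}
For hardness, apply Proposition~\ref{pro:clique} with $n+d$ in place of $n$.
Then replace $x_{u,p,q,v}$ by $z_{u,v}$ if $u,v\leq n$, and by $0$ otherwise.
This gives the clique family of \cite{BE19}.

For membership, let $e,e'$ range over the $n^6$ variables
$x^{(l)}_{\mu,\mu'}\boxtimes x^{(k)}_{\alpha,\alpha'}$ with $1\leq k,l\leq n$ and subscripts in $\Sigma$, and put
\[
h_n\ =\ \prod_e(1-b_e+b_e\,e)\prod_{\{e,e'\}\text{ clash}}(1-b_eb_{e'}).
\]
This is a single product of polynomially many formulas of constant size.
The sum $\sum_{|\mathbf b|=d}h_n$ enumerates the clash-free sets of $d$ such variables.
It vanishes for $d>n$.
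For $d\leq n$, setting the variables outside $E_{n,d}$ to zero gives $\hGamma_{n,d}$ by Claim~\ref{cla:local}.
\end{proof}

\end{document}
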